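\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Om}{\mathbf{\Omega}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}_\omega}
\newcommand{\Cv}{\mathcal{C}_\omega}
\newcommand{\M}[1]{\mathrm{M}(#1)}
\newcommand{\Sg}[1]{(\mathrm{S}_{#1})}

\title[Sharp minimum modulus theorems]{Sharp minimum modulus theorems and invertibility of arbitrary ultradifferential operators on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A minimum modulus theorem of I. Cior\u{a}nescu and L. Zsid\'o, together with its negative counterpart due to Zsid\'o, determines the weights $\omega$ for which each nonzero $\omega$-ultradifferential operator on $\R$, with constant coefficients and of convergence type, has a fundamental solution in some $\D_\rho'\supset\D_\omega'$. We solve this problem without the convergence type hypothesis and in every dimension. On $\R^d$ the necessary and sufficient condition is
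\[
\int^{\infty}\frac{\ln|\omega(t)|}{t^2}\,(\ln t)^{d/(d+1)}\ln\ln t\,dt<\infty .
\]
A single $\rho$ serves all operators exactly when this holds with exponent $1$ in place of $d/(d+1)$. For every $\omega$ we also find the optimal minimum modulus bound, both with and without the convergence type hypothesis. This determines all pairs $(\omega,\rho)$ for which every such operator is invertible in $\D_\rho'$.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to find out how far a space of ultradistributions must be enlarged so that the equations with constant coefficients acting on it become solvable, and when no enlargement suffices. As in \cite{Z}, ``increasing'' and ``decreasing'' are meant in the wide sense.

Section 2 recalls the spaces $\D_\omega'$. They are indexed by the set $\Om$ of products
\begin{equation}\label{omega}
\omega(z)=\prod_{k=1}^\infty\Big(1+\frac{iz}{t_k}\Big),\qquad 0<t_1\le t_2\le\dots,\qquad\sum_{k=1}^\infty\frac1{t_k}<\infty .
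\end{equation}
The subset $\Om_0$, on which $t_k/k$ is increasing, corresponds to the Beurling--Bj\"orck theory. We put $\alpha(t)=\ln|\omega(t)|$ and $\kappa(t)=\ln\omega(-it)$ for $t\ge0$.

Section 3 contains the main results. The symbol of an $\omega$-ultradifferential operator with constant coefficients is an entire function $f$ of exponential type $0$ with $\ln|f(z)|\le A+A\alpha(|z|)$ for real $z$. The operator is of convergence type if such a bound holds for complex $z$ as well. By \cite{CZ2}, if
\begin{equation}\label{mild}
\int_1^\infty\frac{\alpha(t)}{t^2}\ln\frac t{\alpha(t)}\,dt<\infty,
\end{equation}
then all nonzero operators of convergence type on $\R$ are surjective on some $\D_\rho'\supset\D_\omega'$. The main result of \cite{Z} (Theorems 3.10 and 3.11 there) says that if \eqref{mild} fails, then one of them is surjective on no such space.

These results leave open what happens for the remaining operators, and which $\rho$ can actually be used. We answer both questions, in every dimension $d$. For $0<\gamma\le1$ consider the condition
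\[
\Sg\gamma\qquad\qquad\int_{16}^\infty\frac{\alpha(t)}{t^2}\,(\ln t)^\gamma\ln\ln t\,dt<\infty .
\]
We prove the following about nonzero $\omega$-ultradifferential operators with constant coefficients on $\R^d$.
\begin{itemize}
\item Each operator is invertible in some $\D_\rho'$ if and only if $\Sg{d/(d+1)}$ holds (Theorem \ref{each}).
\item All operators of convergence type are invertible in a given $\D_\rho'\supset\D_\omega'$ if and only if
\[
\nu(t)\ln\frac t{\nu(t)}=O(\ln|\rho(t)|),\qquad\text{where}\quad\nu(t)=\inf_{\lambda\ge1}\frac{\alpha(\lambda t)}{1+\ln\lambda}.
\]
For arbitrary operators, $\alpha$ has to be replaced by $\kappa$ (Theorem \ref{pairs}).
\item One $\rho$ serves all operators if and only if $\Sg1$ holds. The same condition decides whether each operator is invertible in some $\D'_\rho$ with $\rho\in\Om_0$ (Theorem \ref{common}).
\end{itemize}
For example, let $t_k=k(\ln(k+1))^p$ with $p>1$. Then \eqref{mild} holds, so the negative theorem of \cite{Z} applies for no $p$. Nevertheless, an operator invertible in no $\D_\rho'$ exists precisely when $p\le2-\frac1{d+1}$, which on the line means $p\le\frac32$. Such an operator is necessarily not of convergence type.

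These statements come from a minimum modulus theorem (Theorem \ref{pos}) and a matching negative one (Theorem \ref{neg}). In Section 4 we put $\Sg\gamma$ into discrete form. Section 5 constructs plurisubharmonic functions with large logarithmic poles at real points; Proposition \ref{key} is the central step of the paper. Section 6 deduces the negative theorem.

Several ideas are borrowed. Violating a minimum modulus estimate by means of zeros of high multiplicity at distances $2^j$ and Schwarz's lemma is an idea of W. K. Hayman, developed in \cite{Z}, Section 6. The Poisson extension along real lines and the formula for its Levi form are taken from A. Cohen \cite{Co}. So is the idea of making the contribution of a line through the origin independent of its direction; we achieve this over a long block of scales rather than on each scale. Entire functions are produced by the H\"ormander--Bombieri theorem \cite{B}, \cite{H}.

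\section{Ultradistribution spaces and their weights}

Fix $d\ge1$ and $\omega\in\Om$. We take all $t_k$ in \eqref{omega} finite. This excludes only polynomial $\omega$, for which the operators have finite order and the Malgrange--Ehrenpreis theorem applies. Points of $\C^d$ are written $z=x+iy$ with $x,y\in\R^d$. The letters $C,c$ denote positive constants which may change from line to line.

We have
\[
\alpha(t)=\frac12\sum_k\ln\Big(1+\frac{t^2}{t_k^2}\Big),\qquad
\kappa(t)=\sum_k\ln\Big(1+\frac t{t_k}\Big),\qquad
\kappa'(t)=\sum_k\frac1{t+t_k}.
\]
Let $\mu$ be $\alpha$ or $\kappa$. Termwise inspection shows that $\mu$ is increasing, $\mu(t)/t^2$ is decreasing, $t\mu'(t)$ increases to $\infty$, and $\mu'$ is bounded and tends to $0$. Hence $\mu(2t)\le4\mu(t)$, $t\mu'(t)\le2\mu(t)$, $\ln t=o(\mu(t))$ and $\mu(t)=o(t)$. Moreover $\kappa$ is strictly concave, and
\begin{equation}\label{ka}
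0\le\kappa(t)-\alpha(t)\le\sum_k\frac{t\,t_k}{t^2+t_k^2}\le2t\kappa'(t).
\end{equation}

A positive function $\beta$ on $(0,\infty)$ is called \emph{non-quasianalytic} if $\int_1^\infty\beta(t)t^{-2}dt<\infty$. When $\beta$ is increasing, or $\beta(t)/t$ is decreasing, this means $\sum_{j\ge1}2^{-j}\beta(2^j)<\infty$. The function $\alpha$ is non-quasianalytic.

The space $\D_\omega$ consists of the compactly supported continuous $\varphi$ on $\R^d$ such that $\widehat\varphi(x)\,\omega(|x|)^n$ is bounded for every $n$. It is the Beurling class of \cite{BMT} with weight function $\alpha$; for $d=1$ see \cite{CZ1}. Its dual is $\D_\omega'$ and its multiplier algebra is $\mathcal E_\omega$. We write $\rho\succ\omega$ if $\rho\in\Om$ and $|\omega|\le C|\rho|$ on $\R$. Then $\D_\omega'\subset\D_\rho'$. We use the following known majorization results.

\begin{proposition}[\cite{Z}, Theorems 4.3 and 4.4]\label{major}
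Let $\beta$ be non-quasianalytic.
\begin{itemize}
\item[(i)] If $\beta$ is increasing, then $\beta\le C+\ln|\rho|$ for some $\rho\in\Om$.
\item[(ii)] If $\beta$ is continuous, bounded on $(0,1]$, and $\beta(t)/t$ is decreasing, then $\beta\le C+\ln|\rho|$ for some $\rho\in\Om_0$.
\end{itemize}
For $\rho\in\Om_0$, the function $\ln|\rho|$ has an increasing, concave, non-quasianalytic majorant on $(0,\infty)$.
\end{proposition}

The optimal minimum modulus bounds will be $B_\alpha$ and $B_\kappa$, where
\[
\nu_\mu(t)=\inf_{\lambda\ge1}\frac{\mu(\lambda t)}{1+\ln\lambda},\qquad
B_\mu(t)=\nu_\mu(t)\ln\frac t{\nu_\mu(t)} .
\]
Only the values of $B_\mu$ at large $t$ matter.

\begin{lemma}\label{nu}
The function $\nu_\mu$ is increasing, $\nu_\mu(2t)\le4\nu_\mu(t)$, and $\frac12t\mu'(t)\le\nu_\mu(t)\le\mu(t)$. For large $t$, $B_\mu$ is increasing, $B_\mu(2t)\le CB_\mu(t)$, and
\[
c\,\mu(t)\le B_\mu(t)\le\mu(t)\ln\frac t{\mu(t)} .
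\]
\end{lemma}

\begin{proof}
Since $t\mu'(t)$ is increasing and at most $2\mu(t)$, we have for $\lambda\ge1$
\[
\mu(\lambda t)\ge\mu(t)+t\mu'(t)\ln\lambda\ge\tfrac12t\mu'(t)(1+\ln\lambda).
\]
This is the lower bound for $\nu_\mu$; its other properties follow directly from the definition. For large $t$ put $s=\nu_\mu(t)\le t/e$. Then
\[
\mu(t)\le\mu(s)+t\mu'(t)\ln(t/s)\le Cs+2B_\mu(t)\le CB_\mu(t).
\]
The remaining claims follow from the properties of $\nu_\mu$, because $s\ln(t/s)$ increases in both variables for $s\le t/e$.
\end{proof}

For a continuous $g$ on $\R^d$ with $|g(x)|\le C+C\alpha(|x|)$ put, as in \cite{Co},
\[
Eg(x+iy)=\frac1\pi\int_{\R}\frac{g(x+sy)}{1+s^2}\,ds .
\]
This is a continuous extension of $g$ to $\C^d$. In each half-plane, $\zeta\mapsto Eg(x+\zeta y)$ is the Poisson integral of its values on $\R$. We use the same formula for any Borel function $g\ge0$. Let $\ell_T(x)=\frac12\ln(1+|x|^2/T^2)$, and write $E\alpha=\sum_kE\ell_{t_k}$ for the extension of $\alpha(|x|)$. We abbreviate ``plurisubharmonic'' to ``psh''.

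\begin{lemma}\label{PL}
{\rm(i)} Let $g$ be continuous, bounded below and at most $C+C\alpha(|x|)$. If $u$ is psh on $\C^d$, $u^+(z)=o(|z|)$ and $u\le g$ on $\R^d$, then $u\le Eg$.

{\rm(ii)} We have $E\ell_T(z)\le\ln(1+2|z|/T)$, and
\[
E\alpha(z)\le2\kappa(|z|),\qquad E\alpha(z)\le\alpha(|x|)+2|y|\,\kappa'(|x|).
\]
\end{lemma}

\begin{proof}
For (i), apply the Phragm\'en--Lindel\"of principle to the subharmonic function $(u-Eg)(x+\zeta y)$ in $\operatorname{Im}\zeta>0$.

For (ii), let $y\ne0$. For real $s$ we can write $T^2+|x+sy|^2=|y|^2|s-\zeta_0|^2$, where $\operatorname{Im}\zeta_0<0$ and $|y||\zeta_0|=\sqrt{T^2+|x|^2}$. Thus
\[
E\ell_T(z)=\ln\frac{|y||i-\zeta_0|}T\le\ln\frac{\sqrt{T^2+|x|^2}+|y|}T .
\]
This is at most $\ln(1+2|z|/T)$, and also at most $\ell_T(x)+2|y|/(T+|x|)$. Now sum over $T=t_k$.
\end{proof}

\section{Ultradifferential operators and the main results}

Let $\F$ be the set of entire functions $f\not\equiv0$ on $\C^d$, of exponential type $0$, such that $\ln|f(x)|\le A+A\alpha(|x|)$ on $\R^d$ for some $A>0$. Let $\Cv\subset\F$ consist of those with $\ln|f(z)|\le A+A\alpha(|z|)$ on $\C^d$ for some $A>0$. For $f\in\F$, we call the Fourier multiplier $f(D)$, $D=-i\partial$, an \emph{$\omega$-operator}. It is \emph{of convergence type} if $f\in\Cv$. For $d=1$ the $\omega$-operators are exactly the nonzero linear maps of $\D_\omega$ that commute with translations and do not enlarge supports, and convergence type means that the Taylor series of $f(D)$ converges (\cite{Z}, Propositions 3.1 and 3.2).

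Let $f\in\F$ and $u=\ln|f|$. Lemma \ref{PL} gives
\begin{gather}
u(z)\le A+2A\kappa(|z|),\qquad z\in\C^d,\label{global}\\
\sup_{|z-x_0|\le L}u(z)\le C_f\big(\alpha(r)+L\kappa'(r)\big),\qquad x_0\in\R^d,\ r=|x_0|\ge1,\ L\le r/2.\label{local}
\end{gather}
Applying Lemma \ref{PL}(i) with $g=\max(u,-n)$ and letting $n\to\infty$, we also get
\begin{equation}\label{poisson}
E(u^-)\le A+A\,E\alpha-u .
\end{equation}

We say that $f$ satisfies the \emph{minimum modulus condition} $\M\beta$ if there is $K>0$ such that
\[
\sup_{\substack{\xi\in\R^d\\|\xi-x|\le K\beta(|x|)}}\ln|f(\xi)|\ge-K\beta(|x|)\qquad\text{for all }x\in\R^d\text{ with }|x|\text{ large.}
\]
It implies $\M{\tilde\beta}$ whenever $\beta=O(\tilde\beta)$. The following criterion is due to Cior\u{a}nescu \cite{Ci} for $d=1$ (see \cite{Z}, Proposition 3.5) and to Bonet, Galbis and Meise \cite{BGM} in general.

\begin{proposition}\label{crit}
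For $f\in\F$ and $\rho\succ\omega$ the following are equivalent:
\begin{itemize}
\item[(i)] $f(D)$ has a fundamental solution in $\D_\rho'$;
\item[(ii)] $f(D)\mathcal E_\rho=\mathcal E_\rho$;
\item[(iii)] $f$ satisfies $\M{\ln|\rho|}$.
\end{itemize}
For $d=1$ they are also equivalent to $f(D)\D_\rho'=\D_\rho'$.
\end{proposition}

In this situation $f(D)$ is called \emph{invertible in} $\D_\rho'$. Condition (iii) is often stated with complex $\xi$ allowed. This makes no difference: by \eqref{poisson} and Lemma \ref{PL}(ii), such a $\xi$ can be replaced by a point $\operatorname{Re}\xi+s\operatorname{Im}\xi$ with $|s|\le1$, after increasing $K$.

We begin with the positive minimum modulus theorem.

\begin{theorem}\label{pos}
{\rm(a)} Every $f\in\Cv$ satisfies $\M{B_\alpha}$, and every $f\in\F$ satisfies $\M{B_\kappa}$.

{\rm(b)} If $\Sg{d/(d+1)}$ holds, then every $f\in\F$ satisfies $\M\beta$ for some increasing non-quasianalytic $\beta$, which may depend on $f$.
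\end{theorem}

\begin{proof}
Both classes are invariant under real translations. If a nonzero multiple of a real translate of $f$ satisfies $\M\beta$, with $\beta$ eventually increasing, then $f$ satisfies $\M{\beta(2\,\cdot)}$. By Lemma \ref{nu} we may therefore assume $f(0)=1$. Put $u=\ln|f|$.

{\bf For (a).} Let $\mu=\alpha$ in the first case and $\mu=\kappa$ in the second, and write $\nu=\nu_\mu$. By the definition of $\Cv$, or by \eqref{global}, $u(z)\le C\mu(|z|)$ for $|z|\ge1$. Fix a real unit vector $\theta$ and a large $t$. Let $a_1,\dots,a_n$ be the zeros of $g(\zeta)=f(\zeta\theta)$ in $|\zeta|<4t$, with multiplicities. Jensen's formula on $|\zeta|=4e\lambda t$ gives $n(1+\ln\lambda)\le C\mu(\lambda t)$ for all $\lambda\ge1$. Hence $n\le C\nu(t)$.

Let $Q(\zeta)=\prod_i4t(\zeta-a_i)/(16t^2-\bar a_i\zeta)$. The function $\ln|g/Q|$ is harmonic and at most $C\mu(t)$ in $|\zeta|<4t$, and it is nonnegative at $0$. By Harnack's inequality it is at least $-C\mu(t)$ on $|\zeta|\le2t$. On that disc $|Q(\zeta)|\ge\prod_i\big(|\zeta-a_i|/(6t)\big)$. By Chebyshev's theorem, $\prod_i|\zeta-a_i|\ge(\nu(t)/4)^n$ at some point of $[t,t+\nu(t)]$. At this point
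\[
\ln|g|\ge-C\mu(t)-C\nu(t)\ln\frac{24t}{\nu(t)}\ge-CB_\mu(t).
\]
The constants do not depend on $\theta$ or $t$, and $\nu(t)\le B_\mu(t)$. So $\M{B_\mu}$ holds.

{\bf For (b).} Let $\gamma=d/(d+1)$. For $r\ge1$ and a real unit vector $\theta$, the function $u(re^{i\phi}\theta)$ of $\phi$ has nonnegative mean and is at most $C\kappa(r)$. So it is at least $-3C\kappa(r)$ at some $\phi\in[\pi/4,3\pi/4]$. The Poisson kernel at $re^{i\phi}$ is comparable to $r/(r^2+s^2)$. Thus \eqref{poisson} gives $\int_r^\infty u^-(s\theta)s^{-2}ds\le C\kappa(r)/r$, and integration over $\theta$ gives
\[
\int_{|x|\ge r}\frac{u^-(x)}{|x|^{d+1}}\,dx\le C\,\frac{\kappa(r)}r .
\]
For $j\ge3$ put
\begin{gather*}
\varepsilon_j=2^{-j}\kappa(2^j),\qquad\delta_j=2^{-j(d+1)}\int_{2^{j-1}\le|x|\le2^{j+2}}u^-(x)\,dx,\\
W_j=\alpha(2^j)+2^j\big(\varepsilon_jj^{\gamma-1}+\delta_jj^\gamma+j^{-2}\big).
\end{gather*}
Then $\sum_{j\ge i}\delta_j\le C\varepsilon_i$. By Lemma \ref{discrete} below,
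\[
\sum_j\delta_jj^\gamma\ln j\le C\sum_j\delta_j\sum_{i=3}^ji^{\gamma-1}\ln i\le C\sum_i\varepsilon_ii^{\gamma-1}\ln i<\infty .
\]
Also $\sum2^{-j}\alpha(2^j)\ln j<\infty$ by $\Sg\gamma$. Hence $\sum2^{-j}W_j\ln j<\infty$, and
\[
\beta(t)=1+\sum_{j\ge3,\ 2^j\le t}W_j\ln j
\]
is increasing and non-quasianalytic.

Let $x_0\in\R^d$ with $2^j\le|x_0|<2^{j+1}$, and put $L=2^{j-1}j^{\gamma-1}$. Since $d(1-\gamma)=\gamma$, the mean of $u^-$ over the real ball $|x-x_0|\le L/4$ is at most $C2^j\delta_jj^\gamma$. Together with \eqref{local}, this gives a real point $x_1$ with $s:=|x_1-x_0|\le L/4$ and
\begin{equation}\label{two}
u(x_1)\ge-A_1W_j,\qquad u(z)\le A_1W_j\quad\text{for }|z-x_0|\le L,
\end{equation}
where $A_1\ge1$ is independent of $j$ and $x_0$.

Put $h=6A_1W_j\ln j$, and suppose that $u<-h$ on the real ball $|x-x_0|\le h$. Then $h<s\le L/4$. Also $L/h\le j^2$. The Green function
\[
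G(\zeta)=\ln\big|\zeta/h+\sqrt{\zeta^2/h^2-1}\big|
\]
of $\C\setminus[-h,h]$ with pole at $\infty$ satisfies $G\ge\ln(L/h)$ on $|\zeta|=L$, and $G(s)\le\ln(2s/h)\le\ln(L/h)-\ln2$. Apply the maximum principle to $u(x_0+\zeta(x_1-x_0)/s)$ in $\{|\zeta|<L\}\setminus[-h,h]$. It yields
\[
u(x_1)\le-h+(A_1W_j+h)\frac{G(s)}{\ln(L/h)}\le A_1W_j-\frac{h\ln2}{2\ln j}<-A_1W_j,
\]
contrary to \eqref{two}. Hence $\M\beta$ holds with $K=6A_1$.
\end{proof}

The next theorem, whose proof occupies Sections 5 and 6, shows that neither part of Theorem \ref{pos} can be improved.

\begin{theorem}\label{neg}
{\rm(a)} If $\Sg{d/(d+1)}$ fails, there is $f\in\F$, with $|f(x)|\le|\omega(|x|)|$ on $\R^d$, which satisfies $\M\beta$ for no increasing non-quasianalytic $\beta$.

{\rm(b)} If $\Sg1$ fails, there is $f\in\F$ which satisfies $\M\beta$ for no increasing, concave, non-quasianalytic $\beta$ with $\alpha=O(\beta)$.

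{\rm(c)} Let $\beta$ be a positive function with $\alpha=O(\beta)$. If $B_\kappa\ne O(\beta)$, then some $f\in\F$ violates $\M\beta$. If $B_\alpha\ne O(\beta)$, then some $f\in\Cv$, with $|f(z)|\le|\omega(|z|)|^2$ on $\C^d$, violates $\M\beta$.
\end{theorem}

We now draw the consequences for operators.

\begin{theorem}\label{each}
Every $\omega$-operator on $\R^d$ is invertible in $\D_\rho'$ for some $\rho\succ\omega$ if and only if $\Sg{d/(d+1)}$ holds, that is, if and only if
\[
\sum_{k\ge3}\frac{(\ln k)^{d/(d+1)}\ln\ln k}{t_k}<\infty .
\]
\end{theorem}

\begin{proof}
The two forms of the condition agree by Lemma \ref{discrete}. If it holds, take $\beta$ from Theorem \ref{pos}(b), apply Proposition \ref{major}(i) to $\alpha+\beta$, and use Proposition \ref{crit}. If it fails, the function in Theorem \ref{neg}(a) violates $\M{\ln|\rho|}$ for every $\rho\in\Om$.
\end{proof}

\begin{theorem}\label{pairs}
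Let $\rho\succ\omega$. All $\omega$-operators of convergence type are invertible in $\D_\rho'$ if and only if $B_\alpha=O(\ln|\rho|)$. All $\omega$-operators are invertible in $\D_\rho'$ if and only if $B_\kappa=O(\ln|\rho|)$.
\end{theorem}

\begin{proof}
Combine Proposition \ref{crit} with Theorems \ref{pos}(a) and \ref{neg}(c).
\end{proof}

\begin{theorem}\label{common}
The following are equivalent:
\begin{itemize}
\item[(i)] $\Sg1$ holds;
\item[(ii)] there is $\rho\in\Om_0$, $\rho\succ\omega$, such that all $\omega$-operators are invertible in $\D_\rho'$;
\item[(iii)] there is $\rho\succ\omega$ such that all $\omega$-operators are invertible in $\D_\rho'$;
\item[(iv)] each $\omega$-operator is invertible in $\D_\rho'$ for some $\rho\in\Om_0$, $\rho\succ\omega$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (i), and put $\beta(t)=\kappa(t)\ln\big(e\kappa'(0)t/\kappa(t)\big)$. Since $\kappa(t)/t$ decreases from $\kappa'(0)$, so does $\beta(t)/t$. Moreover $\alpha\le\beta$ and $B_\kappa=O(\beta)$. With $\varepsilon_j=2^{-j}\kappa(2^j)$ we have $\varepsilon_j\ln(1/\varepsilon_j)\le2(\varepsilon_j+j^{-2})\ln j$ for $j\ge3$. Hence $\beta$ is non-quasianalytic, by Lemma \ref{discrete}. Proposition \ref{major}(ii) and Theorem \ref{pairs} now give (ii).

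Clearly (ii) implies (iii) and (iv). If (iii) holds, then $\sum2^{-j}B_\kappa(2^j)$ converges by Theorem \ref{pairs}. Since $\nu_\kappa(t)\ge\frac12t\kappa'(t)$, so does $\sum\kappa'(2^j)\ln(1/\kappa'(2^j))$, and Lemma \ref{boot} below gives (i). Finally, (iv) implies (i) by Theorem \ref{neg}(b), Proposition \ref{crit} and the last statement of Proposition \ref{major}.
\end{proof}

\begin{corollary}
All $\omega$-operators are invertible in $\D_\omega'$ itself if and only if $\alpha(t^2)=O(\alpha(t))$. The same criterion holds for the $\omega$-operators of convergence type.
\end{corollary}

\begin{proof}
We use Theorem \ref{pairs}. If $B_\alpha=O(\alpha)$, then
\[
\frac{t\alpha'(t)}{\alpha(t)}\le\frac{2\nu_\alpha(t)}{\alpha(t)}\le\frac C{\ln(t/\nu_\alpha(t))}\longrightarrow0 .
\]
So eventually $\nu_\alpha(t)\le\alpha(t)\le\sqrt t$, and then $\alpha'/\alpha\le C/(t\ln t)$. Integration from $t$ to $t^2$ gives $\alpha(t^2)=O(\alpha(t))$.

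Conversely, iterating this estimate gives $\alpha(\lambda t)\le C(1+\ln\lambda)^C\alpha(t)$ for $\lambda\ge1$, $t\ge e$. Hence $\kappa(t)=\frac2\pi\int_0^\infty\frac{\alpha(\lambda t)}{1+\lambda^2}\,d\lambda=O(\alpha(t))$. For large $t$ we get $B_\kappa(t)\le\nu_\kappa(t)\ln t\le\kappa(t^2)=O(\alpha(t))$.
\end{proof}

\begin{remark}
For the Gevrey weights $t_k=k^s$, $s>1$, we have $B_\alpha\asymp B_\kappa\asymp t^{1/s}\ln t$. For $t_k=e^k$ we have $B_\alpha\asymp B_\kappa\asymp(\ln t)^2$, whereas the term $\alpha(t)\ln(t/\alpha(t))$ in the bound of \cite{CZ2} has order $(\ln t)^3$.

For operators of convergence type, the threshold for invertibility in some $\D'_\rho$ is \eqref{mild} in every dimension. Sufficiency follows from Lemma \ref{nu}, Proposition \ref{major} and Theorem \ref{pairs}. For necessity, regard the function of \cite{Z}, Theorem 3.10, as a function of $z_1$.
\end{remark}

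\section{On the logarithmic non-quasianalyticity conditions}

Let $0<\gamma\le1$ and $\Phi(t)=(\ln t)^\gamma\ln\ln t$. In the series below, finitely many initial terms are disregarded.

\begin{lemma}\label{discrete}
Condition $\Sg\gamma$ is equivalent to the convergence of any one of the series
\[
\sum_k\frac{\Phi(t_k)}{t_k},\qquad\sum_k\frac{\Phi(k)}{t_k},\qquad\sum_j\frac{\kappa(2^j)}{2^j}\,j^{\gamma-1}\ln j .
\]
\end{lemma}

\begin{proof}
Both quantities
\[
\int_{16}^\infty\ln\Big(1+\frac{t^2}{T^2}\Big)\frac{\Phi(t)}{t^2}\,dt,\qquad
\sum_{j\ge3}2^{-j}\ln\Big(1+\frac{2^j}T\Big)j^{\gamma-1}\ln j
\]
are finite for all $T>0$, and comparable to $\Phi(T)/T$ for large $T$. Indeed, in the integral the range $t\le T$ contributes at most $\Phi(T)/T$. In the other range, put $t=\lambda T$ and use $\Phi(T)\le\Phi(\lambda T)\le C\sqrt\lambda\,\Phi(T)$. In the sum, the terms with $2^j\le T$ are comparable to $T^{-1}j^{\gamma-1}\ln j$, and the others add up to $O(T^{-1}\ln\ln T)$. Summing over $T=t_k$ settles the first and third series.

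Since $k/t_k\to0$, eventually $\Phi(k)\le\Phi(t_k)$. Conversely, $\Phi(t_k)\le C\Phi(k)$ if $t_k\le k^2$, and $\Phi(t_k)/t_k\le Ck^{-3/2}$ otherwise. So the first two series converge together.
\end{proof}

In the next lemma and in Section 6, $N$ runs through $2,4,8,\dots$. Put
\[
I_N=\{k:2^{N+2}\le t_k<2^{2N+2}\},\qquad\sigma_N=\sum_{k\in I_N}\frac1{t_k}.
\]
The formula for $\kappa'$ shows that
\begin{equation}\label{block}
\tfrac12\sigma_N\le\kappa'(2^j)\le\kappa'(2^{N/2}),\qquad N/2<j\le N .
\end{equation}

\begin{lemma}\label{boot}
If
\begin{equation}\label{bootsum}
\sum_N\sigma_NN^\gamma\ln\frac1{2\kappa'(2^{N/2})}<\infty,
\end{equation}
then $\Sg\gamma$ holds. In particular, $\sum_j\kappa'(2^j)\ln(1/\kappa'(2^j))<\infty$ implies $\Sg1$.
\end{lemma}

\begin{proof}
As $\kappa'\to0$, we first get $\sum\sigma_NN^\gamma<\infty$, that is, $\sum(\ln t_k)^\gamma/t_k<\infty$. The function $(\ln s)^\gamma/s$ decreases for $s\ge e$. So for $t\ge e$,
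\[
(\ln t)^\gamma\kappa'(t)\le\sum_{k\ge1}\frac{(\ln(t+t_k))^\gamma}{t+t_k}\le\sum_{k\ge1}\frac{(\ln(e+t_k))^\gamma}{e+t_k}<\infty .
\]
The logarithm in \eqref{bootsum} is therefore at least $\gamma\ln N-C$. Hence $\sum\sigma_NN^\gamma\ln N<\infty$, which means $\sum\Phi(t_k)/t_k<\infty$. The last statement follows from \eqref{block}.
\end{proof}

\section{Plurisubharmonic functions with real poles}

We say that $u$ has a \emph{pole of order $m$} at $x_0$ if $u(z)\le m\ln|z-x_0|+O(1)$ near $x_0$. Thus ``order $m$'' means ``order at least $m$''. In this section all constants depend only on $d$.

\begin{proposition}\label{key}
There is $c_0\in(0,1]$ with the following property. For every integer $N\ge1$ there are points $x_1,\dots,x_N\in\R^d$, $|x_j|=2^j$, such that for every $T\ge2^{N+2}$ some psh function $v$ on $\C^d$ satisfies $v(0)=0$ and $v\le E\ell_T$, and has at each $x_j$ a pole of order
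\[
c_0\,N^{-1/(d+1)}\,2^j/T .
\]
\end{proposition}

We first lower $\ell_T$ near the points $x_j$, and then insert poles there. Put
\[
b=\tfrac1{100}N^{-1/(d+1)},\qquad R_j=b\,2^j .
\]

\begin{lemma}\label{dips}
There are constants $c_1,\eta>0$ such that for each $N$ one can find $x_1,\dots,x_N\in\R^d$, $|x_j|=2^j$, and a smooth $w\le0$, supported in $1\le|x|\le2^{N+1}$, with these properties:
\begin{itemize}
\item[(i)] $w(x)\le-c_1R_j$ for $|x-x_j|\le R_j/2$;
\item[(ii)] for $T\ge2^{N+2}$, the function $V=E\ell_T+\frac\eta TEw$ is psh on $\C^d$, and $V-\frac{|y|}{4T}$ is psh on $\{x+iy:|x|<T\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\psi\in C_c^\infty(-2,2)$ with $0\le\psi\le1$ and $\psi=1$ on $[-1,1]$.

{\bf The case $d=1$.} Let $x_j=2^j$ and $w(x)=-\sum_{j=1}^NR_j\psi((x-x_j)/R_j)$. Then (i) is clear. The function $E\psi$ is harmonic off $\R$, and its Laplacian is the measure $2\tau(x)\,dx$ on $\R$, where
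\[
\tau(x)=\frac1{2\pi}\int_\R\frac{\psi(x+s)+\psi(x-s)-2\psi(x)}{s^2}\,ds,\qquad|\tau(x)|\le\frac C{1+x^2}.
\]
In the same way, the Laplacians of $|y|$, $E\ell_T$ and $Ew$ have on $\R$ the densities $2$, $2T/(T^2+x^2)$ and $-2\sum_j\tau((x-x_j)/R_j)$.

For each $x$, at most two indices satisfy $|x-x_j|<2^{j-2}$, and every other term of the last sum is $O(b^2)$. So the sum is $O(1+Nb^2)=O(1)$. For $|x|\ge T$ it is $O(\sum_j4^j/x^2)=O(T^2/x^2)$. Its modulus is thus at most $CT^2/(T^2+x^2)$ everywhere. For small $\eta$, the density of $\Delta V$ is at least $T/(T^2+x^2)$, which exceeds $1/(2T)$ for $|x|<T$. This proves (ii).

{\bf The case $d\ge2$: construction of $w$.} Choose a maximal $b$-separated subset $Z$ of the unit sphere; then $\#Z\ge cb^{1-d}$. Join two points of $Z$ when their distance is at most $2b$. The resulting graph has degrees at most $C$, and it is connected because the sphere is. Walking repeatedly around a spanning tree gives a sequence $(\theta_j)_{j\ge1}$ in $Z$, with period $J\ge cb^{1-d}$, such that
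\begin{equation}\label{walk}
|\theta_{j+1}-\theta_j|\le2b .
\end{equation}
Each point of $Z$ occurs at least once and at most $C$ times in a period. Define
\[
\varphi_j(\theta)=\frac{\psi(|\theta-\theta_j|/b)}{\sum_{i=1}^J\psi(|\theta-\theta_i|/b)},\qquad
G(s)=-b\,\psi\Big(\frac{s-1}b\Big),
\]
and $g_j(x)=G(|x|)\varphi_j(x/|x|)$. The denominator lies between $1$ and $C$. So $g_j\le0$ is supported in $|x-\theta_j|\le4b$, and $|D^ng_j|\le Cb^{1-n}$ for $n\le3$. Moreover $g_j\le-c_1b$ for $|x-\theta_j|\le b/2$, and the sum of the $g_j$ over a period is $G(|x|)$. Put
\[
x_j=2^j\theta_j,\qquad w(x)=\sum_{j=1}^N2^jg_j(2^{-j}x).
\]
Then (i) holds.

{\bf The Hessian of $w$ along lines.} For a real unit vector $\theta$ and $p\perp\theta$, let $\Pi$ be the orthogonal projection onto $\theta^\perp$, and put
\[
H_g(p,\theta)=\int_\R D^2g(p+s\theta)\,ds .
\]
We claim that
\begin{equation}\label{hess}
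\|H_w(p,\theta)\|\le C .
\end{equation}
We have $H_w(p,\theta)=\sum_{j=1}^NH_{g_j}(2^{-j}p,\theta)$. For $q\perp\theta$, the bounds on $g_j$ give
\[
\|H_{g_j}(q,\theta)\|\le C,\qquad\|H_{g_j}(q,\theta)-H_{g_j}(0,\theta)\|\le C|q|/b,
\]
and $H_{g_j}(q,\theta)=0$ unless $|\Pi\theta_j-q|\le4b$. Let $j_0$ be the least integer $j\ge1$ with $2^{-j}|p|\le b$.

Suppose that two terms with indices $j<j'<j_0$ are nonzero. By \eqref{walk},
\[
2^{j_0-j-2}b\le|2^{-j}p-2^{-j'}p|\le8b+|\theta_j-\theta_{j'}|\le8b+2b(j_0-j),
\]
so $j_0-j\le6$. Hence at most seven terms with $j<j_0$ are nonzero.

In the terms with $j\ge j_0$ we may replace $p$ by $0$, with total error at most $C\sum_{j\ge j_0}2^{-j}|p|/b\le2C$. Now $H_{g_j}(0,\theta)=0$ unless $\theta_j$ is within $8b$ of $\pm\theta$. So an incomplete period contributes at most $C$. A complete period contributes
\[
2\int_0^\infty\Big(G''(s)\,(I-\Pi)+\frac{G'(s)}s\,\Pi\Big)ds=2\Big(\int_0^\infty\frac{G(s)}{s^2}\,ds\Big)\Pi,
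\]
which has norm at most $Cb^2$. There are at most $N/J$ complete periods, and $Nb^2/J\le CNb^{d+1}\le C$. This proves \eqref{hess}.

{\bf Plurisubharmonicity.} Let $y\ne0$, $\theta=y/|y|$ and $p=\Pi x$. We have $x+sy=\frac{1-is}2z+\frac{1+is}2\bar z$. For $g=w$ and $g=\ell_T$, differentiation under the integral sign gives Cohen's formula, which we compare with the Levi matrix of $|y|$:
\[
\Big(\frac{\partial^2Eg}{\partial z_k\partial\bar z_l}\Big)=\frac{H_g(p,\theta)}{4\pi|y|},\qquad
\Big(\frac{\partial^2|y|}{\partial z_k\partial\bar z_l}\Big)=\frac{\pi\,\Pi}{4\pi|y|}.
\]
The matrix $H_g$ is real and symmetric, and $H_g\theta=0$ because $\nabla g$ vanishes at infinity. For a real unit vector $\xi\perp\theta$, direct integration gives
\[
\langle H_{\ell_T}\xi,\xi\rangle=\frac\pi{(T^2+|p|^2)^{1/2}}-\frac{\pi\langle p,\xi\rangle^2}{(T^2+|p|^2)^{3/2}}\ge\frac{\pi T^2}{(T^2+|p|^2)^{3/2}} .
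\]
If $|p|\ge T$, then $H_w=0$ and $H_{\ell_T}\ge0$. If $|p|<T$, then $H_{\ell_T}\ge\frac\pi{3T}\Pi$, so \eqref{hess} gives $H_{\ell_T}+\frac\eta TH_w\ge\frac\pi{4T}\Pi$ for small $\eta$. As $|p|\le|x|$, both claims in (ii) hold off $\R^d$.

Finally, a complex line whose direction is not a complex multiple of a real vector meets $\R^d$ in at most one point. Such a point is removable for continuous subharmonic functions. These directions are dense when $d\ge2$, so the sub-mean value inequality extends to all directions by continuity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
The function
\[
q(z)=\tfrac1{200}\ln|z|+2|y|^2-|x|^2+\tfrac1{20}
\]
is psh. On $|z|=\frac14$ we have $q-|y|\le3|y|^2-|y|-\frac1{16}+\frac1{20}<0$. On $|z|=\frac1{40}$ we have $q-|y|\ge-\frac{\ln40}{200}-\frac1{1600}+\frac1{40}>0$. Define
\[
P=\begin{cases}q-|y|&\text{for }|z|\le\frac1{40},\\ (q-|y|)^+&\text{for }\frac1{40}\le|z|\le\frac14,\\ 0&\text{for }|z|\ge\frac14 .\end{cases}
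\]
Then $|y|+P$ is psh, being glued from $q$, $\max(q,|y|)$ and $|y|$. Also $P\le1$, and $P$ has a pole of order $\frac1{200}$ at $0$.

Take $V$ from Lemma \ref{dips}, let $\eta'=\min(\frac14,c_1\eta)$, and put
\[
v(z)=V(z)+\frac{\eta'}T\sum_{j=1}^NR_jP\Big(\frac{z-x_j}{R_j}\Big).
\]
The balls $|z-x_j|<R_j/2$ are disjoint and lie in $\{|x|<T\}$. On the $j$-th ball, $v$ is the sum of the psh functions $V-\frac{\eta'}T|y|$ and $\frac{\eta'}T\big(|y|+R_jP((z-x_j)/R_j)\big)$. Outside the balls $|z-x_j|\le R_j/4$ we have $v=V$. So $v$ is psh, and $v(0)=V(0)=0$.

By Lemma \ref{dips}(i), $v\le\ell_T$ on $\R^d$. Since $v^+$ grows at most logarithmically, Lemma \ref{PL} gives $v\le E\ell_T$. The pole at $x_j$ has order $\eta'R_j/(200T)$, as required.
\end{proof}

For Theorem \ref{neg}(c) we need a single pole that uses the whole weight.

\begin{lemma}\label{single}
There is $c_2\in(0,1]$ such that for every $r>0$ some psh function $u_r$ on $\C^d$ satisfies $u_r(0)=0$ and $u_r\le\frac12E\alpha$, and has a pole of order $c_2\nu_\kappa(r)$ at $(r,0,\dots,0)$.
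\end{lemma}

\begin{proof}
Let $t=r/e^3$ and $m=\nu_\kappa(t)$; then $m\ge4^{-5}\nu_\kappa(r)$. The function $\kappa(s)/\ln(es/t)$, $s\ge t$, tends to $\infty$. Its derivative at $s=t$ is negative, since $t\kappa'(t)<\kappa(t)$. So it attains its minimum $m$ at some $R>t$, and
\begin{equation}\label{R}
R\kappa'(R)=m,\qquad\kappa(R)=m\ln\frac{eR}t,\qquad\kappa(s)\ge m\ln\frac{es}t\quad(s\ge t).
\end{equation}

Put $\Lambda(s)=\frac1\pi\sum_k\arctan(s/t_k)$. Since $\arctan a\ge a/(1+a)$, we have $\pi\Lambda(s)\ge s\kappa'(s)$. Poisson's formula, applied to each term, gives for $x\in\R$
\[
\int_0^\infty\ln\Big|1-\frac{x^2}{s^2}\Big|\,d\Lambda(s)=\alpha(|x|),\qquad
\int_0^\infty\ln\Big(1+\frac{x^2}{s^2}\Big)\,d\Lambda(s)=\kappa(|x|).
\]
Hence
\[
U(\zeta)=\int_R^\infty\ln\Big|1-\frac{\zeta^2}{s^2}\Big|\,d\Lambda(s)
\]
is subharmonic on $\C$, with $U(0)=0$ and $U(\zeta)\le\kappa(|\zeta|)$. Moreover $U(x)\le\alpha(|x|)$ on $\R$. Indeed, for $|x|\le\sqrt2R$ the integrand is nonpositive on $(R,\infty)$, and for $|x|\ge\sqrt2R$ it is nonnegative on $(0,R)$.

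For $|x|\ge2R$, \eqref{R} gives more:
\[
\alpha(|x|)-U(x)\ge\int_0^R\ln\frac{|x|}s\,d\Lambda(s)=\Lambda(R)\ln\frac{|x|}R+\int_0^R\frac{\Lambda(s)}s\,ds\ge\frac m\pi\ln\frac{e|x|}t .
\]
For $r\le|x|\le2R$ we have $|x|\kappa'(|x|)\le2m$, so \eqref{ka} and \eqref{R} give
\[
\alpha(|x|)\ge m\ln(e|x|/t)-4m=m\ln(|x|/r).
\]
In all cases $U(x)+\frac m\pi\ln^+(|x|/r)\le2\alpha(|x|)$. Since $\ln|1-x^2/r^2|\le2\ln^+(|x|/r)$, the function
\[
u_r(z)=\frac14U(z_1)+\frac m{8\pi}\ln\Big|1-\frac{z_1^2}{r^2}\Big|
\]
is at most $\frac12\alpha(|x|)$ on $\R^d$. By Lemma \ref{PL} it is at most $\frac12E\alpha$ on $\C^d$, and it has the required pole.
\end{proof}

\section{Proof of the negative minimum modulus theorem}

We use the H\"ormander--Bombieri theorem in the following form (\cite{B}; \cite{H}, Section 4.4): if $u\not\equiv-\infty$ is psh on $\C^d$, there is an entire $f\not\equiv0$ with
\begin{equation}\label{HB}
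\int_{\C^d}|f|^2e^{-2u}(1+|z|^2)^{-3d}\,dx\,dy<\infty .
\end{equation}
The next lemma combines it with Hayman's use of Schwarz's lemma.

\begin{lemma}\label{schwarz}
Let $u\not\equiv-\infty$ be psh on $\C^d$ with $u\le\frac12E\alpha$. There is $f\in\F$, with $|f(x)|\le|\omega(|x|)|$ on $\R^d$, having the following property. If $f$ satisfies $\M\beta$, then there are $C,r_0,\delta_0>0$ such that
\[
m\ln\frac1\delta\le C\big(\alpha(r)+\beta(r)\big)
\]
whenever $u$ has a pole of order $m>0$ at a point $x_0\in\R^d$ with $r=|x_0|\ge r_0$, and $\kappa'(r)+m/r\le\delta\le\delta_0$.
\end{lemma}

\begin{proof}
Take $f$ as in \eqref{HB}. The sub-mean value inequality for $|f|^2$ gives
\[
\ln|f(z)|\le\sup_{|z'-z|\le1}u(z')+C\ln(2+|z|).
\]
By Lemma \ref{PL}(ii), $f$ has exponential type $0$, and on $\R^d$
\[
\ln|f(x)|\le\tfrac12\alpha(|x|)+C\ln(2+|x|)\le\alpha(|x|)+C .
\]
After multiplying $f$ by a constant we have $|f(x)|\le|\omega(|x|)|$.

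Let $x_0,m,\delta$ be as in the statement, with $r_0$ large and $\delta_0=e^{-4C_f}$, where $C_f$ comes from \eqref{local}. If $m<2d$, then $m\ln(1/\delta)\le m\ln(r/m)\le2d\ln r+1\le C\alpha(r)$. So let $m\ge2d$. By \eqref{HB}, $|f|^2|z-x_0|^{-2m}$ is integrable near $x_0$. Hence $f$ vanishes at $x_0$ to an order greater than $m-d\ge m/2$.

Put $L=m/(2\delta)\le r/2$ and $h=K\beta(r)$, with $K$ from $\M\beta$. If $h\ge L\sqrt\delta$, then $m\ln(1/\delta)\le2m/\sqrt\delta\le4h$. Otherwise apply Schwarz's lemma on the complex lines through $x_0$. With $\M\beta$ and \eqref{local} it gives
\[
-h\le C_f\big(\alpha(r)+L\kappa'(r)\big)+\frac m2\ln\frac hL\le C_f\alpha(r)+\frac{C_fm}2-\frac m4\ln\frac1\delta .
\]
By the choice of $\delta_0$, this implies $\frac m8\ln(1/\delta)\le h+C_f\alpha(r)$.
\end{proof}

We also need to add up psh functions. Suppose that the $u_n$ are psh, $u_n(0)=0$, and $\sum_n\sup_{|z|\le R}u_n<\infty$ for each $R$. After subtracting these suprema, the partial sums decrease on $|z|<R$. Hence $\sum u_n$ is psh, vanishes at $0$, and has every pole that a finite subsum has. By Lemma \ref{PL}(ii), this applies to each series of psh functions below.

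\begin{proof}[Proof of Theorem \ref{neg}]
{\bf For (a).} Let $\gamma=d/(d+1)$. For $N=2,4,8,\dots$ and $k\in I_N$, let $v_k$ be given by Proposition \ref{key} for this $N$ and $T=t_k$. Put
\[
u=\frac12\sum_N\sum_{k\in I_N}v_k\le\frac12E\alpha .
\]
The points in Proposition \ref{key} do not depend on $T$. So for $N/2<j\le N$, the function $u$ has a pole of order $m=\frac12c_0\sigma_NN^{\gamma-1}2^j$ at a real point of norm $r=2^j$. By \eqref{block}, $\kappa'(r)+m/r\le2\kappa'(2^{N/2})$, and this tends to $0$ as $N\to\infty$.

Let $f$ be given by Lemma \ref{schwarz}. Suppose that it satisfies $\M\beta$ with $\beta$ increasing and non-quasianalytic. For large $N$ and $N/2<j\le N$ we get
\[
\sigma_NN^{\gamma-1}\ln\frac1{2\kappa'(2^{N/2})}\le C\,\frac{\alpha(2^j)+\beta(2^j)}{2^j}.
\]
Each $j$ belongs to only one $N$, and each $N$ has $N/2$ indices $j$. Summation therefore gives \eqref{bootsum}. By Lemma \ref{boot}, $\Sg\gamma$ holds, contrary to the hypothesis.

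{\bf For (b).} For $k\in I_N$, apply Proposition \ref{key} with just one point and with $T=2^{1-N}t_k\ge8$. Let $v$ be the resulting function, and put $v_k(z)=v(2^{1-N}z)$. Then $v_k\le E\ell_{t_k}$, and $v_k$ has a pole of order $c_02^N/t_k$ at a real point of norm $2^N$ depending only on $N$. Define $u$ and $f$ from these $v_k$ as in (a).

Suppose that $f$ satisfies $\M\beta$ with $\beta$ as in the statement. Since $\beta$ is positive and concave, $\beta(t)/t$ is decreasing. For large $N$, Lemma \ref{schwarz} and \eqref{block} give
\[
\frac N2\,\sigma_N\ln\frac1{2\kappa'(2^{N/2})}\le C\,\frac N2\,\frac{\beta(2^N)}{2^N}\le C\sum_{N/2<j\le N}\frac{\beta(2^j)}{2^j}.
\]
So \eqref{bootsum} holds with $\gamma=1$, and Lemma \ref{boot} gives $\Sg1$, a contradiction.

{\bf For (c).} Let $\mu$ be $\kappa$ or $\alpha$, and assume $B_\mu\ne O(\beta)$. Choose $r_n\to\infty$ such that, for all $n\ge1$,
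\begin{equation}\label{rn}
B_\mu(r_n)\ge4^n\beta(r_n),\qquad\nu_n:=\nu_\mu(r_n)\ge2^n .
\end{equation}

If $\mu=\kappa$, apply Lemma \ref{schwarz} to $u=\sum_n2^{-n}u_{r_n}$, with $u_r$ from Lemma \ref{single}. By Lemma \ref{nu}, for large $n$ we may take $m=c_22^{-n}\nu_n$ and $\delta=3\nu_n/r_n$ at the point $(r_n,0,\dots,0)$. So $\M\beta$ would imply $2^{-n}B_\kappa(r_n)\le C\beta(r_n)$ for large $n$, contrary to \eqref{rn}.

If $\mu=\alpha$, put $m_n=\lfloor2^{-n}\nu_n\rfloor\ge2^{-n-1}\nu_n$ and
\[
f(z)=\prod_{n=1}^\infty\Big(1-\frac{z_1^2}{r_n^2}\Big)^{m_n}.
\]
We have $\nu_n\ln(1+s^2/r_n^2)\le2\alpha(s)$ for all $s\ge0$. For $s\ge r_n$ this follows from the definition of $\nu_\alpha$, and for $s\le r_n$ from $\nu_ns^2/r_n^2\le\alpha(r_n)s^2/r_n^2\le\alpha(s)$. So the product converges and $|f(z)|\le|\omega(|z|)|^2$.

Suppose that $\M\beta$ holds, and put $h=K\beta(r_n)$ with $n$ large. Then
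\[
m_n\ln(r_n/h)\le h+2\alpha(2r_n).
\]
This is trivial if $h\ge r_n$, and otherwise follows from Schwarz's lemma on $|z_1-r_n|\le r_n$. Adding the inequality $m_n\ln(h/\nu_n)\le m_nh/\nu_n\le h$, we obtain
\[
2^{-n-1}B_\alpha(r_n)\le2h+8\alpha(r_n)\le C\beta(r_n),
\]
again contrary to \eqref{rn}.
\end{proof}

\end{document}
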